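\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Lb}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Htr}{\mathcal H^{\mathrm{tr}}}
\newcommand{\Hmat}{\mathcal H^{\mathrm{mat}}}
\newcommand{\Hineq}{\mathcal H^{\mathrm{ineq}}}
\newcommand{\tp}{{\mathsf t}}
\newcommand{\f}{\mathbf f}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pardeg}{pardeg}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
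\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The multiplicative Horn problem in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectra of unitary matrices with product one are described by inequalities indexed by Gromov--Witten invariants of Grassmannians. We prove that the same inequalities describe the spectral distributions of unitaries with product one in an arbitrary tracial von Neumann algebra, with no embeddability assumption. The norm closure of a product of conjugacy classes is therefore given by the same rule in every $\mathrm{II}_1$ factor. The proof rests on a transposition: exchanging eigenvalues and multiplicities turns any solution in a von Neumann algebra into a limit of matrix solutions. As consequences, Thompson's exponential formula holds up to an arbitrarily small error in every $\mathrm{II}_1$ factor, and every character of a triangle group agrees on the torsion elements with a convex combination of finite-dimensional ones.
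\end{abstract}
\maketitle

\section{Introduction}

Horn's problem asks for the possible spectra of Hermitian matrices with sum zero. Its multiplicative version asks for the possible spectra of unitary matrices with product one. The answer to the first question is a cone whose inequalities come from the cohomology of Grassmannians \cite{Klyachko,KT}. The answer to the second is a polytope whose inequalities come from their quantum cohomology, by the work of Agnihotri and Woodward \cite{AW} and of Belkale \cite{Bel01}. More recently, Fran\c cois and Tarrago \cite{FT} wrote the density of a product of two regular conjugacy classes, which is supported on a slice of this polytope, as a sum of volumes of polytopes of toric hives.

Both questions make sense in a von Neumann algebra with a trace, where spectra are replaced by spectral distributions. If the algebra embeds in an ultraproduct of matrix algebras, they reduce to the matrix case by a limiting argument, see \cite{BL} for sums. Connes' embedding problem has a negative answer \cite{MIP}, so this reduction is not available in general. The obstruction is close at hand: Collins and Dykema \cite{CD} showed that a version of Horn's problem with matrix coefficients is equivalent to Connes' problem.

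Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} proved that the additive Horn inequalities nevertheless hold in every finite factor, and singular values of products were treated in \cite{BCDL}. To our knowledge the case of unitaries has remained open. For instance, the extension of Thompson's exponential formula \cite{Thompson} by Antezana, Larotonda and Varela \cite{ALV} assumes that the factor is embeddable. The method of \cite{BCDLT} builds a projection in prescribed Schubert positions by lattice operations on three flags. A quantum inequality of positive degree would require a holomorphic curve of projections instead. The present paper solves the unitary problem in all tracial von Neumann algebras and for any number of factors. The inequalities of \cite{BCDLT} are recovered as its infinitesimal version.

Our approach has a parallel in the semiclassical limit used in \cite{FT}. There, the rank $N$ is fixed and the level grows. Rescaled partitions with $N$ rows become conjugacy classes of $SU_N$, and quantum Littlewood--Richardson coefficients converge to the density of their product. Now quantum cohomology is invariant under the transposition of partitions, which exchanges rank and level \cite{Witten}. Read on the columns, the same limit describes unitary matrices of fixed order $N$ and growing size, whose normalized multiplicities become real numbers. Real multiplicities are what a von Neumann algebra provides. One thus expects the polytope supporting the densities of \cite{FT} to govern the unitaries of order $N$ in any tracial algebra. For matrices and rational points of the polytope, this correspondence is due to Belkale \cite{Bel08,Bel22}. Its additive counterpart is closely related to the reciprocity of Derksen and Weyman \cite{DW}, and the large size limit of the additive inequalities is studied in \cite{JM}.

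The main step of this paper is to carry out this transposition when one side is an arbitrary tracial algebra. The other side then still consists of matrices, so that transposing twice produces matrix approximations. We use the idea of Faltings \cite{Faltings} that semistability is detected by the vanishing of sections after a twist. We combine it with the $L^2$-index theorem \cite{MF,Schick} and with a mean value estimate on large covers, of the kind used for limit multiplicities \cite{DGW}.

\section{Notations and statement of the result}\label{sec:statement}

Fix $s\geq 3$. A \emph{tracial algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. Matrix algebras carry their normalized trace. The \emph{distribution} of a unitary $u\in M$ is the probability measure on the unit circle with moments $\tau(u^k)$, $k\in\Z$. We write $\Ocal(u)$ for the set of unitary conjugates of $u$ in $M$.

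\subsection*{The alcove of scales}

\begin{definition}[Scale and transposition]
A scale is a right-continuous non-increasing function $f:\R\to\R$ such that $f(x+1)=f(x)-1$. Its distribution $\mu_f$ is the image of the Lebesgue measure of $[0,1]$ by $e^{2i\pi f}$. Its transpose is the scale
$$f^\tp(b)=\inf\{x\in\R,\ f(x)\leq b\}.$$
The alcove $\A$ is the set of scales with $\int_0^1f=0$, endowed with the topology of $L^1[0,1]$.
\end{definition}

By Lemma \ref{lem:scales} below, each probability measure on the circle is the distribution of exactly one $f\in\A$. We may thus speak of \emph{the scale of a unitary}. The same lemma shows that transposition is an involution of $\A$.

Let $\A_n\subset\A$ be the set of scales which are constant on each interval $[\frac{k-1}n,\frac kn[$. The values of such a scale for $1\leq k\leq n$ satisfy
$$\delta_1\geq\dots\geq\delta_n\geq\delta_1-1,\qquad \delta_1+\dots+\delta_n=0.$$
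Hence $\A_n$ is the usual alcove of $SU_n$, and $\delta\in\A_n$ is the scale of the matrix $\mathrm{diag}(e^{2i\pi\delta_k})$. For $f\in\A$, we denote by $f^{[n]}\in\A_n$ the scale obtained by averaging $f$ on each of these intervals. All operations apply coordinatewise to tuples $\f=(f_1,\dots,f_s)$. The multiplicative Horn polytope is
$$\Delta_n=\{\text{scales of }(U_1,\dots,U_s)\in SU_n^s\text{ such that }U_1\cdots U_s=1\}\subset\A_n^s.$$

\subsection*{Quantum Horn inequalities}

A subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$ defines a partition $\lambda(I)_k=n-r+k-i_k$ and a Schubert class $\sigma_I$ of codimension $|\lambda(I)|$ in the Grassmannian $Gr(r,n)$. The Gromov--Witten invariant $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ counts the maps $\Pone\to Gr(r,n)$ of degree $d$ which send $s$ fixed points to general Schubert varieties of these classes.

\begin{definition}[Horn datum]
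A Horn datum of size $n$ consists of integers $0<r<n$ and $d\geq0$ and of $r$-element subsets $I_1,\dots,I_s$ of $\{1,\dots,n\}$ such that $\sum_j|\lambda(I_j)|=r(n-r)+dn$ and $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d\neq0$. The corresponding inequality on $\f\in\A^s$ is
\begin{equation}\label{eq:horn}
\sum_{j=1}^s\sum_{k\in I_j}\int_{(k-1)/n}^{k/n}f_j(x)\,\diff x\leq\frac dn.
\end{equation}
\end{definition}

\subsubsection*{Statement of the results}

\begin{theorem}[Products of conjugacy classes in tracial algebras]\label{thm:main}
For $\f\in\A^s$, the following assertions are equivalent.
\begin{enumerate}
\item Some tracial algebra contains unitaries $u_1,\dots,u_s$ with scales $f_1,\dots,f_s$ and $u_1\cdots u_s=1$.
\item The inequality \eqref{eq:horn} holds for all Horn data of all sizes.
\item For all $n\geq1$, we have $\f^{[n]}\in\Delta_n$.
\item For every $\mathrm{II}_1$ factor and all unitaries $u_1,\dots,u_s$ in it with scales $f_1,\dots,f_s$, the identity lies in the closure of $\Ocal(u_1)\cdots\Ocal(u_s)$ for the operator norm.
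\end{enumerate}
Moreover, these assertions hold for $\f$ if and only if they hold for $\f^\tp$.
\end{theorem}

In particular, the distributions of unitaries with product one are always limits of distributions of unitary matrices with product one, even when their joint moments admit no matrix approximation. For unitaries of finite order, no limit is needed.

\begin{theorem}[Unitaries of finite order]\label{thm:finite}
Let $\mu_1,\dots,\mu_s$ be probability measures on the $N$-th roots of unity. Define $\delta^j\in\A_N$ by
$$\delta^j_k-\delta^j_{k+1}=\mu_j(\{e^{2i\pi k/N}\}),\qquad 1\leq k\leq N-1.$$
Some tracial algebra contains unitaries with these distributions and product one if and only if $(\delta^1,\dots,\delta^s)\in\Delta_N$. In that case, the algebra can be chosen finite-dimensional.
\end{theorem}

For $s=3$ and regular $\delta^1,\delta^2$, the admissible values of $\delta^3$ thus form the support of the density computed in \cite{FT}, up to inverting the third class. As an example, take $N=2$, $s=3$, and let $m_j=\mu_j(\{-1\})$. The polytope $\Delta_2$ is given by the triangle inequalities on $m_1,m_2,m_3$, which have degree $0$, and by $m_1+m_2+m_3\leq2$, which has degree $1$. We do not know whether general solutions of \eqref{eq:horn} can be realized exactly in the hyperfinite factor.

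\subsubsection*{Two applications}
A character of a group is a positive definite class function with value $1$ at the identity.

\begin{corollary}[Characters of polygon groups]\label{cor:characters}
Let $\chi$ be a character of the group $\langle\gamma_1,\dots,\gamma_s\mid\gamma_1^{m_1}=\dots=\gamma_s^{m_s}=\gamma_1\cdots\gamma_s=1\rangle$, where $m_j\geq 1$. There is a convex combination of normalized characters of finite-dimensional unitary representations which agrees with $\chi$ on all powers of $\gamma_1,\dots,\gamma_s$.
\end{corollary}

The second application removes the embeddability assumption of \cite{ALV}.

\begin{corollary}[Thompson's formula in $\mathrm{II}_1$ factors]\label{cor:thompson}
Let $a,b$ be self-adjoint elements of a $\mathrm{II}_1$ factor $M$. For every $\epsilon>0$, there are unitaries $x,y\in M$ such that
$$\big\|e^{ia}e^{ib}-e^{i(xax^*+yby^*)}\big\|\leq\epsilon.$$
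\end{corollary}

\subsubsection*{Sketch of the proof of Theorem \ref{thm:main}}
Let $\Htr$ and $\Hineq$ be the sets of tuples satisfying (1) and (2) respectively. Let $\Hmat\subset\A^s$ be the closure of the set of scales of tuples of unitary matrices, of any size, with product one. Section \ref{sec:matrix} deduces from the matrix theory that $\Hmat=\Hineq\subset\Htr$. The core of the paper is the inclusion $(\Htr)^\tp\subset\Hmat$, which gives $\Htr\subset\Hmat$ when applied twice.

To prove this inclusion, we view a solution in $M$ as a flat bundle $\E$ of Hilbert $M$-modules on the punctured sphere. In Section \ref{sec:RR}, we bound from below the dimension of the space of sections of $G\otimes\E$, for an ordinary vector bundle $G$. The bound is a parabolic degree of $G$, whose weights are read from the transposed scales. In Section \ref{sec:test}, we construct a vector bundle $V$ such that $V\otimes\E$ has few sections. No subbundle of $V$ can then have large parabolic degree. Thus $V$ is almost semistable, and Section \ref{sec:transposition} extracts unitary matrices from it. The proofs are concluded in Section \ref{sec:proofs}.

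\section{The large rank limit of the matrix problem}\label{sec:matrix}

This section identifies $\Hmat$ with $\Hineq$, see Proposition \ref{prop:matrix}. We first collect the properties of scales.

\subsection{Scales and their transposes}

By definition, $f(x)\leq b$ if and only if $f^\tp(b)\leq x$. This relation is symmetric, so $f^{\tp\tp}=f$. It also gives, for $b<b'\leq b+1$,
\begin{equation}\label{eq:arcs}
f^\tp(b)-f^\tp(b')=\mathrm{Leb}\{x\in\R,\ b<f(x)\leq b'\}=\mu_f\big(\{e^{2i\pi\theta},\ b<\theta\leq b'\}\big).
\end{equation}

\begin{lemma}[Properties of scales]\label{lem:scales}
\leavevmode
\begin{enumerate}
\item The map $f\mapsto\mu_f$ is a homeomorphism from $\A$ onto the set of probability measures on the circle, with its weak topology.
\item Transposition preserves $\A$. If $u=e^{2i\pi a}$ has scale $f$, where $a$ is self-adjoint with spectral measure carried by $[0,1[$, then
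\begin{equation}\label{eq:transpose}
f^\tp(b)=\tau\big(\mathbf 1_{]b,1[}(a)\big)-\tau(a),\qquad 0\leq b<1.
\end{equation}
\item For $f\in\A$, we have $f^\tp\in\A_N$ if and only if $\mu_f$ is carried by the $N$-th roots of unity. In that case $\delta=f^\tp$ satisfies $\delta_k-\delta_{k+1}=\mu_f(\{e^{2i\pi k/N}\})$, where $\delta_{N+1}=\delta_1-1$.
\item For $f\in\A$, we have $\|f^{[n]}-f\|_{L^1}\leq2/n$ and $\sup|(f^{[n]})^\tp-f^\tp|\leq1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any scale $g$ and $c\in\R$, the translate $g(\cdot+c)$ has the same distribution as $g$, and
\begin{equation}\label{eq:translate}
\int_0^1g(x+c)\,\diff x=\int_0^1g(x)\,\diff x-c,\qquad g(\cdot+c)^\tp=g^\tp-c.
\end{equation}
By \eqref{eq:arcs}, $\mu_g$ determines $g^\tp$ up to an additive constant, hence $g$ up to translation. So $f\mapsto\mu_f$ is injective on $\A$.

Any probability measure on the circle is the distribution of some $e^{2i\pi a}$ with $a$ as in (2). Let $g$ be the scale whose restriction to $[0,1[$ is the decreasing rearrangement of $a$. Then $\int_0^1g=\tau(a)$, and $g^\tp(b)=\tau(\mathbf 1_{]b,1[}(a))$ for $0\leq b<1$. By \eqref{eq:translate}, $f=g(\cdot+\tau(a))$ lies in $\A$, has the required distribution and satisfies \eqref{eq:transpose}. Integrating \eqref{eq:transpose} gives $\int_0^1f^\tp=0$, which proves (2). The bijection $f\mapsto\mu_f$ is continuous, and $\A$ is compact by Helly's theorem. This proves (1).

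Assertion (3) is read from \eqref{eq:arcs}. Finally, monotonicity gives $f(x+\frac1n)\leq f^{[n]}(x)\leq f(x-\frac1n)$. Together with \eqref{eq:translate}, this yields both estimates of (4).
\end{proof}

\subsection{Dilation of Horn data}

We use two theorems on matrices. Both are stated in the introduction of \cite{Bel08}.

\begin{theorem}[\cite{AW,Bel01}]\label{thm:AW}
The set $\Delta_n$ consists of the tuples of $\A_n^s$ which satisfy \eqref{eq:horn} for all Horn data of size $n$. In particular, it is a rational polytope.
\end{theorem}

For an $r$-element set $I$, let $\beta(I)\in\R^r$ be obtained from $\lambda(I)/(n-r)$ by subtracting the mean of its entries.

\begin{theorem}[\cite{Bel08}]\label{thm:Belkale}
Suppose that $\sum_j|\lambda(I_j)|=r(n-r)+dn$ with $d\geq0$. Then $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d\neq0$ if and only if there are $A_j\in SU_r$ with eigenvalues $e^{2i\pi\beta(I_j)}$ such that $A_1\cdots A_s=e^{-2i\pi d/r}$.
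\end{theorem}

\begin{lemma}[Dilated data]\label{lem:dilation}
For every Horn datum of size $n$ and every $m\geq1$, there is a Horn datum of size $nm$ with the same inequality \eqref{eq:horn}.
\end{lemma}

\begin{proof}
Replace $(r,n,d)$ by $(rm,nm,dm)$, and each $k\in I_j$ by the block $\{(k-1)m+1,\dots,km\}$. This leaves \eqref{eq:horn} unchanged. Each part of $\lambda(I_j)$ is multiplied by $m$ and repeated $m$ times. Hence both sides of the dimension condition are multiplied by $m^2$, and each entry of $\beta(I_j)$ is repeated $m$ times. Since $d/r$ is unchanged, the direct sum of $m$ copies of the matrices of Theorem \ref{thm:Belkale} shows that the new invariant is nonzero.
\end{proof}

\begin{proposition}[Limits of matrix solutions]\label{prop:matrix}
We have $\Hmat=\Hineq\subset\Htr$. Moreover, $\f\in\Hineq$ if and only if $\f^{[n]}\in\Delta_n$ for all $n$.
\end{proposition}

\begin{proof}
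The inequalities of size $n$ take the same form on $\f$ and on $\f^{[n]}$. The last assertion thus follows from Theorem \ref{thm:AW}. Since $\f^{[n]}\to\f$, we get $\Hineq\subset\Hmat$.

Conversely, take unitary matrices with product one, and a Horn datum of size $n$. By forming direct sums of copies, we may assume that their size is $nm$ with $m$ arbitrarily large. Multiply the first $s-1$ matrices by scalars $e^{i\theta_j}$ with $|\theta_j|\leq\pi/(nm)$ so that their determinants become $1$, and the last one by $e^{-i(\theta_1+\dots+\theta_{s-1})}$. We obtain a point of $\Delta_{nm}$, which satisfies the given inequality by Lemma \ref{lem:dilation} and Theorem \ref{thm:AW}. As $m\to\infty$, these points converge to the scales of the original matrices by Lemma \ref{lem:scales}. The inequality is a closed condition, so $\Hmat\subset\Hineq$.

Finally, a sequence of matrix solutions defines unitaries with product one in a tracial ultraproduct of matrix algebras. If the scales converge to $\f$, these unitaries have scales $\f$. Hence $\Hmat\subset\Htr$.
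\end{proof}

\section{Bundles of Hilbert modules on the sphere}\label{sec:RR}

In Sections \ref{sec:RR} to \ref{sec:transposition}, we fix unitaries $u_1,\dots,u_s$ with product one in a tracial algebra $(M,\tau)$, and we denote their scales by $\f$. We may assume that they generate $M$, so that $H=L^2(M,\tau)$ is separable. Write $u_j=e^{2i\pi a_j}$, where the spectral measure of $a_j$ is carried by $[0,1[$, and set
\begin{equation}\label{eq:phi}
t_j=\tau(a_j),\qquad t=\sum_{j=1}^st_j,\qquad \phi_j(b)=\tau\big(\lfloor a_j+b\rfloor\big)=\tau\big(\mathbf 1_{[1-b,1[}(a_j)\big)\quad(0\leq b<1).
\end{equation}
Each $\phi_j$ is non-decreasing with values in $[0,1]$. By \eqref{eq:transpose},
\begin{equation}\label{eq:phi_transpose}
\phi_j(b)-t_j=f_j^\tp(1-b)\quad\text{for almost every }b\in[0,1[.
\end{equation}

The algebra $M$ acts on $H$ on the left and on the right. Transition functions will act on the left, so that spaces of sections are right $M$-modules. We write $\dim_M$ for the von Neumann dimension, normalized by $\dim_MH=1$. A bounded injective $M$-linear map between Hilbert modules cannot decrease this dimension, see \cite[Chapter 1]{Luck}.

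\subsection{The Riemann--Roch theorem}

We need the following case of the index theorem of Mishchenko and Fomenko \cite{MF}. Its form in terms of curvature and von Neumann dimensions is proved in \cite[Sections 6 and 7]{Schick}.

\begin{theorem}[$L^2$-Riemann--Roch on the sphere]\label{thm:RR}
Let $W$ be a bundle on $\Pone$ with fibre $H^r$, whose transition functions are holomorphic maps to $GL_r(M)$. Let $\Omega$ be the curvature of a smooth connection on $W$ whose connection forms have coefficients in $M_r(M)$. Then the kernels of $\bar\partial$ and $\bar\partial^*$ on square integrable sections and forms have finite dimension, and
$$\dim_M\ker\bar\partial-\dim_M\ker\bar\partial^*=r+\frac i{2\pi}\int_{\Pone}(\Tr\otimes\tau)(\Omega).$$
\end{theorem}

The kernel of $\bar\partial$ is the space $H^0(W)$ of holomorphic sections.

\subsection{Twisting the flat bundle}\label{subsec:twist}

Choose distinct points $p_1,\dots,p_s\in\Pone$ and let $X$ be their complement. The fundamental group of $X$ is generated by loops around the $p_j$, with the single relation that their product is trivial. The equality $u_1\cdots u_s=1$ therefore provides a flat bundle $\E$ on $X$, with fibre $H$ and structure group the unitary group of $M$, having the following local description. If $z$ is a coordinate centered at $p_j$, the holomorphic sections of $\E$ on a punctured disc are the multivalued holomorphic functions $\psi$ with values in $H$ such that $\psi(e^{2i\pi}z)=u_j\psi(z)$.

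Let $G$ be a holomorphic vector bundle of rank $r$ on $\Pone$. For each $j$, choose a holomorphic frame $g_{j1},\dots,g_{jr}$ of $G$ near $p_j$, and numbers $b_{j1},\dots,b_{jr}\in[0,1[$. Set
$$c_{jl}=a_j-\lfloor a_j+b_{jl}\rfloor\in M.$$
Since $e^{2i\pi c_{jl}}=u_j$, every holomorphic section of $G\otimes\E$ on a punctured disc around $p_j$ has a unique expression
\begin{equation}\label{eq:frame}
\sum_{l=1}^rg_{jl}(z)\otimes z^{c_{jl}}h_l(z),
\end{equation}
where the $h_l$ are single-valued holomorphic functions with values in $H$.

\begin{definition}[Twisted bundle]\label{def:twisted}
The bundle $W(G,g,b)$ is the extension of $G\otimes\E$ to $\Pone$ for which \eqref{eq:frame} is holomorphic at $p_j$ exactly when $h_1,\dots,h_r$ are.
\end{definition}

Its transition functions are holomorphic with values in $GL_r(M)$. Note also that $c_{jl}+b_{jl}\geq0$, so that
\begin{equation}\label{eq:growth}
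|z|^{b_{jl}}\,\|z^{c_{jl}}\|\leq1\qquad\text{for }0<|z|<1.
\end{equation}

\begin{proposition}[Lower bound on sections]\label{prop:lower}
We have
$$\dim_MH^0\big(W(G,g,b)\big)\geq\deg G+(1-t)r+\sum_{j=1}^s\sum_{l=1}^r\phi_j(b_{jl}).$$
\end{proposition}

\begin{proof}
Choose a smooth connection on $G$ for which the frames $g_{jl}$ are parallel on small discs around the $p_j$. Tensor it with the flat connection of $\E$. The curvature of the resulting connection on $X$ is that of $G$, and contributes $\deg G$ to the integral of Theorem \ref{thm:RR}.

In the coordinates $h_l$ of \eqref{eq:frame}, this connection reads $\diff+c_{jl}\frac{\diff z}z$. Replace it by $\diff+\eta\,c_{jl}\frac{\diff z}z$, where the smooth function $\eta$ vanishes near $p_j$ and equals $1$ near the boundary of the disc. This gives a smooth connection on $W(G,g,b)$. By Stokes' formula, the additional curvature in the coordinate $h_l$ contributes
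$$\frac i{2\pi}\,\tau(c_{jl})\int\diff\Big(\eta\,\frac{\diff z}z\Big)=-\tau(c_{jl})=\phi_j(b_{jl})-t_j.$$
It remains to sum over $j$ and $l$ and to apply Theorem \ref{thm:RR}.
\end{proof}

\section{A test bundle with few sections}\label{sec:test}

We now construct a vector bundle $V$ on $\Pone$ for which the lower bound of Proposition \ref{prop:lower} is small on all subbundles, see Proposition \ref{prop:subbundles}. The bundle depends on an integer $N\geq4$, but not on $M$.

\subsection{A large branched cover}

Let $\mathbb D$ be the unit disc with its hyperbolic metric $4|\diff\zeta|^2/(1-|\zeta|^2)^2$. Since $s(1-1/N)>2$, the sphere with cone points of order $N$ at $p_1,\dots,p_s$ is the quotient of $\mathbb D$ by a cocompact Fuchsian group $\Gamma$. Define $\rho\in\,]0,1[$ by
$$\log\frac1{1-\rho^2}=N.$$

\begin{lemma}[Choice of the cover]\label{lem:cover}
There are a compact hyperbolic surface $C$ and a holomorphic map $p:C\to\Pone$, of some degree $R$, with the following properties.
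\begin{enumerate}
\item The map $p$ is unramified over $X$, and has ramification index $N$ at every point above $p_1,\dots,p_s$.
\item Every isometric covering map $\mathbb D\to C$ is injective on $\{|\zeta|<\rho\}$.
\end{enumerate}
Moreover, the genus $g_C$ of $C$ satisfies $g_C-1\leq sR/2$.
\end{lemma}

\begin{proof}
Let $L$ be the hyperbolic diameter of $\{|\zeta|<\rho\}$. By cocompactness, the nontrivial elements of $\Gamma$ which move some point by at most $L$ form finitely many conjugacy classes. These include all elliptic elements. The group $\Gamma$ is finitely generated and linear, hence residually finite. So it has a normal subgroup $\Gamma_0$ of finite index $R$ avoiding these classes, and $C=\Gamma_0\backslash\mathbb D$ satisfies (1) and (2). The Riemann--Hurwitz formula gives $2g_C-2=R(s-2-s/N)$.
\end{proof}

Choose a square root $\Lb$ of the canonical bundle of $C$, with the Hermitian metric induced by the hyperbolic metric. Set $C^\circ=p^{-1}(X)$. Let $\K$ be the closure, in $L^2(C^\circ,\Lb\otimes p^*\E)$, of the space of bounded holomorphic sections. It is a Hilbert $M$-module.

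\begin{proposition}[Upper bound on sections]\label{prop:upper}
We have $\displaystyle\dim_M\K\leq\frac{sR}{2N}$.
\end{proposition}

\begin{proof}
Let $\xi$ be a bounded holomorphic section and $x\in C^\circ$. Choose a holomorphic isometric covering map $\mathbb D\to C$ sending $0$ to $x$. On $\{|\zeta|<\rho\}$, write $\xi=\psi(\zeta)\sqrt{\diff\zeta}$, so that
$$|\xi|^2=\tfrac12(1-|\zeta|^2)\,\|\psi(\zeta)\|^2.$$
Outside a finite set, $\psi$ is locally a holomorphic function with values in $H$, defined up to a constant unitary. Hence $\|\psi\|^2$ is single-valued and subharmonic there. Being bounded, it extends to a subharmonic function on $\{|\zeta|<\rho\}$. Its mean on each circle centered at $0$ is thus at least $\|\psi(0)\|^2=2|\xi(x)|^2$. With $\diff A$ the Euclidean area, Lemma \ref{lem:cover} gives
$$\|\xi\|^2_{L^2}\geq\int_{|\zeta|<\rho}\frac{2\|\psi(\zeta)\|^2}{1-|\zeta|^2}\,\diff A\geq4\,|\xi(x)|^2\int_{|\zeta|<\rho}\frac{\diff A}{1-|\zeta|^2}=4\pi N\,|\xi(x)|^2.$$
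It follows that the elements of $\K$ are holomorphic on $C^\circ$. Moreover, after identifying the fibre at $x$ with $H$, the evaluation $\mathrm{ev}_x:\K\to H$ is $M$-linear with $\|\mathrm{ev}_x\|^2\leq(4\pi N)^{-1}$.

Choose an $M$-linear coisometry $T:\ell^2\otimes H\to\K$ and set $\xi_k=T(e_k\otimes1)$. By definition of the dimension, $\dim_M\K=\sum_k\|\xi_k\|^2_{L^2}$. The map $\mathrm{ev}_x\circ T$ commutes with the right action of $M$. It is therefore the left multiplication by a row $(y_k)_k$ of elements of $M$, with $\xi_k(x)=y_k$ and $\sum_ky_ky_k^*\leq(4\pi N)^{-1}$. Since $\tau$ is a trace,
$$\sum_k|\xi_k(x)|^2=\sum_k\tau(y_k^*y_k)=\tau\Big(\sum_ky_ky_k^*\Big)\leq\frac1{4\pi N}.$$
Integrating over $C$, which has area $4\pi(g_C-1)$, gives $\dim_M\K\leq(g_C-1)/N\leq sR/(2N)$.
\end{proof}

\subsection{The direct image and its subbundles}

\begin{definition}[Test bundle]
The test bundle is $V=p_*\Lb$. For $0\leq k\leq N$, let $V_j^k$ be the subspace of the fibre $V_{p_j}$ formed by the values of the local sections of $V$ which, as sections of $\Lb$, vanish to order at least $k$ at every point of $p^{-1}(p_j)$.
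\end{definition}

The bundle $V$ has rank $R$. Its Euler characteristic is that of $\Lb$, which is zero, so $\deg V=-R$. Near each of the $R/N$ points above $p_j$, the map $p$ reads $z=w^N$. Hence
$$V_{p_j}=V_j^0\supset V_j^1\supset\dots\supset V_j^N=0,\qquad\dim V_j^k/V_j^{k+1}=R/N.$$
A local section of $V$ whose value at $p_j$ lies in $V_j^k$ has norm $O(|z|^{k/N})$ as a section of $\Lb$. Indeed, it differs by a multiple of $z$ from a section vanishing to order $k$. For a subbundle $G\subset V$ and $0\leq k<N$, set
$$m_{jk}(G)=\dim(G_{p_j}\cap V_j^k)-\dim(G_{p_j}\cap V_j^{k+1}).$$

\begin{proposition}[Subbundles of the test bundle]\label{prop:subbundles}
Every subbundle $G\subset V$ satisfies
$$\deg G+(1-t)\rk G+\sum_{j=1}^s\sum_{k=0}^{N-1}m_{jk}(G)\,\phi_j(k/N)\leq\frac{sR}{2N}.$$
\end{proposition}

\begin{proof}
Near each $p_j$, choose a frame $(g_{jl})_l$ of $G$ whose values at $p_j$ form a basis adapted to the filtration $(G_{p_j}\cap V_j^k)_k$. Set $b_{jl}=k/N$, where $k$ is the largest index with $g_{jl}(p_j)\in V_j^k$. Let $W=W(G,g,b)$. By Proposition \ref{prop:lower}, the left-hand side of the statement is at most $\dim_MH^0(W)$.

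On $X$, we have $G\otimes\E\subset V\otimes\E=p_*(\Lb\otimes p^*\E)$. A holomorphic section of $W$ thus defines a holomorphic section of $\Lb\otimes p^*\E$ on $C^\circ$, and this correspondence is injective and $M$-linear. Near $p_j$, the section has the form \eqref{eq:frame}, and $g_{jl}$ has norm $O(|z|^{b_{jl}})$. By \eqref{eq:growth}, the section obtained on $C^\circ$ is bounded by a constant times $\sum_l\|h_l(z)\|$. So it belongs to $\K$.

By the mean value inequality in the local trivializations of $W$, the supremum norm of a holomorphic section of $W$ is controlled by its $L^2$ norm. Hence the map $H^0(W)\to\K$ is bounded. We conclude that $\dim_MH^0(W)\leq\dim_M\K$, and Proposition \ref{prop:upper} applies.
\end{proof}

\section{Transposition of a solution}\label{sec:transposition}

We now turn Proposition \ref{prop:subbundles} into unitary matrices.

\subsection{Parabolic bundles}

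A parabolic bundle is a vector bundle on $\Pone$ with, at each $p_j$, a decreasing filtration of the fibre whose successive quotients carry increasing weights in $[0,1[$. Equal weights are allowed, by merging the corresponding steps. The parabolic degree $\pardeg$ is the degree plus the sum of all weights counted with multiplicities, and the slope is $\pardeg/\rk$. Subbundles and quotients carry the induced filtrations. A parabolic bundle is stable if its proper nonzero subbundles have smaller slope.

Refining the Harder--Narasimhan filtration, every parabolic bundle has a filtration by subbundles whose successive quotients are stable with non-increasing slopes. The parabolic degree is additive along this filtration, and the weights at each $p_j$ are shared among the quotients. We use the following form of the theorem of Mehta and Seshadri \cite{MS}, see \cite{Biquard,Simpson} for arbitrary genus and real weights.

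\begin{theorem}[Mehta--Seshadri]\label{thm:MS}
Let $Q$ be a stable parabolic bundle of rank $r$ and slope $\nu$ on $\Pone$. There are $A_1,\dots,A_s\in U_r$ with $A_1\cdots A_s=e^{2i\pi\nu}$, such that the eigenvalues of $A_j$ are the numbers $e^{2i\pi w}$, where $w$ runs over the weights of $Q$ at $p_j$.
\end{theorem}

The theorem is usually stated for $\nu=0$. In general, add a marked point with trivial filtration and weight $w_0\equiv-\nu$ modulo $1$, and tensor $Q$ with a line bundle to reach slope zero. These operations preserve stability, and the monodromy at the new point is the scalar $e^{-2i\pi\nu}$.

\subsection{Construction of the matrices}

\begin{proposition}[Transposed solutions are limits of matrices]\label{prop:transposition}
We have $(\Htr)^\tp\subset\Hmat$.
\end{proposition}

\begin{proof}
We show that $\f^\tp\in\Hmat$ for the solution fixed in Section \ref{sec:RR}. Make the test bundle $V$ a parabolic bundle by giving to $V_j^k/V_j^{k+1}$ the weight
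$$w_{jk}=\Big(1-\frac1N\Big)\phi_j(k/N)\in[0,1[.$$
For a parabolic bundle $Q$, set $\ell(Q)=\pardeg Q+(1-t)\rk Q$. Since $w_{jk}\leq\phi_j(k/N)$, Proposition \ref{prop:subbundles} gives
\begin{equation}\label{eq:ell_upper}
\ell(G)\leq\frac{sR}{2N}\qquad\text{for every subbundle }G\subset V.
\end{equation}
On the other hand, Hermite's identity $\sum_{k=0}^{N-1}\lfloor x+k/N\rfloor=\lfloor Nx\rfloor$ yields
$$\frac1N\sum_{k=0}^{N-1}w_{jk}\geq\frac{\tau(\lfloor Na_j\rfloor)}N-\frac1N\geq t_j-\frac2N.$$
As $\deg V=-R$ and each weight has multiplicity $R/N$, we get
\begin{equation}\label{eq:ell_lower}
\ell(V)=-tR+\frac RN\sum_{j,k}w_{jk}\geq-\frac{2sR}N.
\end{equation}

Take a filtration of $V$ with stable quotients $Q_1,\dots,Q_m$ of non-increasing slopes. Set $r_q=\rk Q_q$ and $\epsilon_q=\ell(Q_q)/r_q$, so that $Q_q$ has slope $\epsilon_q+t-1$. The quotients with $\epsilon_q>0$ come first, and they are the quotients of a subbundle $G_+$ of the filtration. By \eqref{eq:ell_upper} and \eqref{eq:ell_lower},
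\begin{equation}\label{eq:slopes}
\sum_qr_q|\epsilon_q|=2\ell(G_+)-\ell(V)\leq\frac{3sR}N.
\end{equation}

Theorem \ref{thm:MS} gives unitary matrices $A_{q,1},\dots,A_{q,s}$ of size $r_q$ with product $e^{2i\pi(\epsilon_q+t)}$. Define matrices of size $R$ by
$$U_j=e^{-2i\pi t_j}\bigoplus_qA_{q,j}\quad(j<s),\qquad U_s=e^{-2i\pi t_s}\bigoplus_qe^{-2i\pi\epsilon_q}A_{q,s}.$$
Then $U_1\cdots U_s=1$. For $j<s$, the distribution of $U_j$ is
$$\frac1N\sum_{k=0}^{N-1}\delta_{\exp(2i\pi(w_{jk}-t_j))}.$$
For $j=s$, the distribution is obtained from the same expression by moving the eigenvalues along the circle. By \eqref{eq:slopes}, the mean displacement is at most $6\pi s/N$.

Now let $N\to\infty$. Since $\phi_j$ is monotone, the distribution of $U_j$ converges to the image of the Lebesgue measure of $[0,1[$ by $e^{2i\pi(\phi_j-t_j)}$. By \eqref{eq:phi_transpose}, this image is $\mu_{f_j^\tp}$. Lemma \ref{lem:scales} then shows that the scales of $(U_1,\dots,U_s)$ converge to $\f^\tp$.
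\end{proof}

\begin{corollary}[Equality of the three sets]\label{cor:equality}
We have $\Htr=\Hmat=\Hineq$, and this set is stable under transposition.
\end{corollary}

\begin{proof}
Let $\f\in\Htr$. By Propositions \ref{prop:transposition} and \ref{prop:matrix}, $\f^\tp\in\Hmat\subset\Htr$. A second application of Proposition \ref{prop:transposition} gives $\f=\f^{\tp\tp}\in\Hmat$. The remaining inclusions are in Proposition \ref{prop:matrix}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

From now on, $\mathcal H$ denotes the set of Corollary \ref{cor:equality}. By Proposition \ref{prop:matrix} and the definition of $\Delta_n$,
\begin{equation}\label{eq:slice}
\mathcal H\cap\A_n^s=\Delta_n\qquad\text{for all }n.
\end{equation}

\subsection{Unitaries of finite order}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $f_j\in\A$ have distribution $\mu_j$. By Lemma \ref{lem:scales}, $f_j^\tp=\delta^j$. By Corollary \ref{cor:equality} and \eqref{eq:slice}, $\f\in\mathcal H$ if and only if $\f^\tp\in\Delta_N$. This is the first assertion.

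Let $\mathbf v$ be a vertex of $\Delta_N$. It is rational by Theorem \ref{thm:AW}, so the distributions of its components are carried by the $n$-th roots of unity for some $n$. Hence $\mathbf v^\tp\in\mathcal H\cap\A_n^s=\Delta_n$. In other words, $\mathbf v^\tp$ is the tuple of scales of matrices of $SU_n$ with product one.

Write $\f^\tp$ as a convex combination of vertices, with positive coefficients. Form the direct sum of the corresponding matrix algebras, with the trace weighted by these coefficients. By Lemma \ref{lem:scales}(3), the map $\delta\mapsto\mu_{\delta^\tp}$ is affine on $\A_N$. The direct sums of the matrices therefore have distributions $\mu_1,\dots,\mu_s$, and their product is one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:characters}]
The GNS construction of $\chi$ gives a tracial algebra with unitaries $u_j$ such that $u_j^{m_j}=1$, $u_1\cdots u_s=1$ and $\tau(u_j^k)=\chi(\gamma_j^k)$. Apply Theorem \ref{thm:finite} with $N=m_1\cdots m_s$. We get unitaries $v_j$ with the same distributions and product one in a finite-dimensional tracial algebra. The trace is faithful, so $v_j^{m_j}=1$. Thus the $v_j$ define a representation of the group, and each matrix block of the algebra contributes a normalized finite-dimensional character.
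\end{proof}

\subsection{Approximation in operator norm}

\begin{lemma}[Rounding a solution]\label{lem:rounding}
Let $\f\in\mathcal H$ and $N\geq1$. There are unitaries $v_1,\dots,v_s$ with product one in a finite-dimensional tracial algebra, whose scales $\tilde f_j$ satisfy $\sup|\tilde f_j-f_j|\leq1/N$. Moreover, $\tilde f_j=f_j$ whenever $\mu_{f_j}$ is carried by the $N$-th roots of unity.
\end{lemma}

\begin{proof}
Since $\f^\tp\in\mathcal H$, Proposition \ref{prop:matrix} gives $(\f^\tp)^{[N]}\in\Delta_N$. Set $\tilde\f=((\f^\tp)^{[N]})^\tp$. By Theorem \ref{thm:finite}, $\tilde\f$ is realized in a finite-dimensional tracial algebra. The two other claims follow from assertions (4) and (3) of Lemma \ref{lem:scales}.
\end{proof}

We use two standard facts about a $\mathrm{II}_1$ factor $M$. Every finite-dimensional tracial algebra embeds unitally in $M$, preserving the trace. Two normal elements of $M$ with finite spectrum and the same distribution are unitarily conjugate.

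\begin{lemma}[Close scales give close orbits]\label{lem:orbits}
Let $u,v$ be unitaries of a $\mathrm{II}_1$ factor $M$, with scales $f,\tilde f$. If $v$ has finite spectrum, there is $u'\in\Ocal(u)$ with $\|u'-v\|\leq2\pi\sup|f-\tilde f|$.
\end{lemma}

\begin{proof}
Split each spectral projection of $u$ associated with an atom by a continuous chain of subprojections. Together with the spectral calculus of $u$, this yields a trace-preserving embedding $\iota:L^\infty[0,1]\to M$ with $\iota(e^{2i\pi f})=u$. The unitary $\iota(e^{2i\pi\tilde f})$ is at distance at most $2\pi\sup|f-\tilde f|$ from $u$. It has finite spectrum and the same distribution as $v$, so it is conjugate to $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:thompson}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (1), (2) and (3), and the stability under transposition, are Corollary \ref{cor:equality} and Proposition \ref{prop:matrix}.

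Assume (1), and let $u_1,\dots,u_s$ be unitaries with scales $\f$ in a $\mathrm{II}_1$ factor $M$. Embed in $M$ the algebra given by Lemma \ref{lem:rounding}. By Lemma \ref{lem:orbits}, there are $u_j'\in\Ocal(u_j)$ with $\|u_j'-v_j\|\leq2\pi/N$. Hence $\|u_1'\cdots u_s'-1\|\leq2\pi s/N$, which gives (4).

Conversely, a $\mathrm{II}_1$ factor contains unitaries with any prescribed scales. Under (4), sequences of their conjugates define unitaries with scales $\f$ and product one in a tracial ultrapower. This gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thompson}]
Fix $N$. Choose self-adjoint $a',b'\in M$ with finite spectrum in $\frac{2\pi}N\Z$, at distance at most $2\pi/N$ from $a$ and $b$. Apply Lemma \ref{lem:rounding} with $s=3$ to the scales of
$$u_1=e^{ia'},\qquad u_2=e^{ib'},\qquad u_3=(u_1u_2)^{-1}.$$
We obtain $v_1v_2v_3=1$ in a finite-dimensional tracial algebra $B$, where $v_1,v_2$ have the same distributions as $u_1,u_2$.

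Tensor $B$ with the algebra of functions on a suitable finite probability space. We can then split each spectral projection of $v_1$ and $v_2$ in any prescribed proportions. This gives self-adjoint $a'',b''\in B$, with the same distributions as $a',b'$, such that $v_1=e^{ia''}$ and $v_2=e^{ib''}$.

Thompson's theorem \cite{Thompson}, which relies on the solution of Horn's conjecture \cite{Klyachko,KT}, states that for Hermitian matrices $S,T$ there are unitary matrices $x,y$ with $e^{iS}e^{iT}=e^{i(xSx^*+yTy^*)}$. Apply it in each block of $B$, and embed $B$ in $M$. Since $a'',b''$ are conjugate to $a',b'$ in $M$, we can write
$$v_3^{-1}=v_1v_2=e^{i(xa'x^*+yb'y^*)}$$
with unitaries $x,y\in M$. By Lemma \ref{lem:orbits}, a conjugate of $v_3$ is at distance at most $2\pi/N$ from $u_3$. After multiplying $x$ and $y$ on the left by the same unitary, we thus have
$$\big\|e^{ia'}e^{ib'}-e^{i(xa'x^*+yb'y^*)}\big\|\leq\frac{2\pi}N.$$
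For self-adjoint $c,c'$, one has $\|e^{ic}-e^{ic'}\|\leq\|c-c'\|$. Replacing $a',b'$ by $a,b$ therefore gives a total error of at most $10\pi/N$, which is below $\epsilon$ for large $N$.
\end{proof}

\begin{remark}[The additive inequalities]
Theorem \ref{thm:main} contains the Horn inequalities of \cite{BCDLT}. Let $x_1+\dots+x_s=0$ be self-adjoint with $\tau(x_j)=0$, and let $\lambda_j$ be their decreasing rearrangements on $[0,1[$. For small $\epsilon>0$, set $u_j=e^{2i\pi\epsilon x_j}$ for $j<s$, and $u_s=(u_1\cdots u_{s-1})^{-1}$. The scale of $u_j$ on $[0,1[$ is $\epsilon\lambda_j$ for $j<s$. Moreover, $u_s=e^{2i\pi\epsilon c}$ with $c$ self-adjoint and $\|c-x_s\|=O(\epsilon)$. By \eqref{eq:translate}, the scale of $u_s$ is $\epsilon\lambda_s+O(\epsilon^2)$ in $L^1[0,1]$. Dividing the inequalities \eqref{eq:horn} of degree $d=0$ by $\epsilon$ and letting $\epsilon\to0$, we get
$$\sum_{j=1}^s\sum_{k\in I_j}\int_{(k-1)/n}^{k/n}\lambda_j(x)\,\diff x\leq0$$
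whenever $\sigma_{I_1}\cdots\sigma_{I_s}$ is a nonzero multiple of the class of a point.
\end{remark}

\end{document}
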